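\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}
\title{Freezing of derivation trees in random languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quenched free energy per word of the Random Language Model up to an additive error that vanishes, as the number $N$ of hidden symbols grows at fixed $x=\tilde\epsilon_d\log N\neq 1/8$. For $x>1/8$ the replica-symmetric value is exact. For $x<1/8$ it fails, and so does the one-step formula suggested by the Random Energy Model. The Catalan constant $4$ in that formula must be replaced by a universal constant $\Lambda$, with $20/9\le\Lambda\le1+\sqrt5$, which is defined by Gaussian-weighted trees whose subtree sums are all positive. In this phase the entropy per word of the derivation tends to zero. The proofs use no replicas.
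\end{abstract}

A context-free grammar builds a sentence by repeatedly rewriting hidden symbols, and the record of these rewritings is a tree. When the rules carry random weights, the sum over all such trees is a disordered system in which both the symbols and the shape of the tree fluctuate. The basic example is the Random Language Model (RLM) of De Giuli \cite{DG1}. It has $N$ hidden symbols and independent lognormal weights, whose spread is set by a temperature $\tilde\epsilon_d$.

In \cite{DG2}, De Giuli computed the free energy of a long text in the replica-symmetric ansatz, within a `downwards' approximation made explicit in the corrigendum. He concluded that replica symmetry breaks when $\tilde\epsilon_d\log N$ is small. Nakaishi and Hukushima \cite{NH} argued that there is no transition at finite $N$. More recently, De Giuli \cite{DG3} and Giorlandino, De Giuli and Goldt \cite{GDG} took $N\to\infty$ at fixed $x=\tilde\epsilon_d\log N$. Through a connection with the Random Energy Model \cite{REM} they located a freezing transition at $x=1/8$, and they described the frozen phase in a semi-annealed approximation. The free energy is of order $\log N$ in this limit. The entropy of tree shapes is of order one, so its fate at the transition is decided by the next term.

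In this work we find that term on both sides of the transition, with proofs. As in \cite{DG2}, the length of the text is sent to infinity first. The threshold and the leading terms are those predicted in \cite{DG3,GDG}. The order-one term of the frozen phase comes from an effect that chains do not have: any branch of a derivation can be replaced by a single word. Once a few derivations dominate, a branch survives only if it outweighs that word. This constraint acts at every vertex and changes the free energy by a finite amount.

The closest rigorous results concern the analogous problem for chains, the minimum mean-weight cycle \cite{MW,DSW}. The constraint above is the one that defines fully parked trees \cite{Chen,ACCH}, and it leads to a recursion of Derrida--Retaux type \cite{DR}. Our proofs borrow size-biasing \cite{LPP}, the first-moment criterion for branching random walks \cite{Big}, and exploration with a bounded population (see, e.g., \cite{AH}).

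\section{Partition functions}

The rules $a\to bc$ and $a\to B$ have weights $M_{abc}$ and $O_{aB}$, where $a,b,c\in\{1,\dots,N\}$ and $B$ is one of $T$ words. In the RLM,
\begin{equation}
M_{abc}=N^{-2}e^{\sigma g_{abc}},\qquad \sigma^2=\frac1{2\tilde\epsilon_d}=\frac{\log N}{2x},
\end{equation}
with independent standard Gaussians $g_{abc}$. The words enter partition functions only through $O_a=\sum_BO_{aB}$. We assume that the $O_a$ are independent of $M$ and are i.i.d.\ copies of a fixed positive variable $O$, with $\E\exp(c_0\log^2O)<\infty$ for some $c_0>0$. This covers the RLM at fixed $T$ and fixed surface temperature, and also a deterministic surface layer, $O\equiv1$.

A \emph{derivation} from $a$ is a plane binary tree with a hidden symbol on each vertex and $a$ at the root. Its weight is the product of $M$ over internal vertices and of $O$ over leaves. Let $Z_a(\ell)$ be the total weight of derivations from $a$ with $\ell$ leaves. We drop the emission probability of \cite{DG2}, which contributes a factor independent of the grammar. The sequence $M_{aaa}Z_a(\ell)$ is supermultiplicative, so the free energy per word
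\begin{equation}\label{F}
F=\lim_{\ell\to\infty}\frac1\ell\log Z_a(\ell)=\sup_\ell\frac1\ell\log\big(M_{aaa}Z_a(\ell)\big)
\end{equation}
exists. It does not depend on $a$, since all weights are positive.

For $\xi>0$ put $W_{abc}=\xi M_{abc}$, and let $w(\tau)$ be the weight of a derivation $\tau$ computed with $W$ in place of $M$. The sums $u_a(\xi)=\sum_\ell\xi^{\ell-1}Z_a(\ell)$ satisfy
\begin{equation}\label{u}
u_a=O_a+\sum_{b,c}W_{abc}u_bu_c ,
\end{equation}
a rescaled form of the first saddle-point equation of \cite{DG2}. They are finite for $\xi<e^{-F}$ and infinite for $\xi>e^{-F}$. We write $u_a^{(\ell)}$ for the part of $u_a$ from derivations with at most $\ell$ leaves.

A corpus of $m$ sentences with start symbol $1$ and total length $\ell$ has partition function $\mathbb Z(m,\ell)=[\xi^{\ell-m}]u_1^m$. At fixed $N$, the function $u_1$ has a square-root singularity at $e^{-F}$ \cite[Theorem VII.6]{FS}. The saddle-point estimate for large powers \cite[Theorem VIII.8]{FS} then gives, for $m/\ell\to\alpha\in(0,1)$,
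\begin{equation}\label{f}
f(\alpha)=\lim\frac1\ell\log\mathbb Z(m,\ell)=\inf_{0<\xi\le e^{-F}}\big[\alpha\log u_1(\xi)-(1-\alpha)\log\xi\big].
\end{equation}

From now on $N\to\infty$ at fixed $x$. Random $o(1)$ terms vanish in probability, `whp' means with probability tending to one, and $C$ denotes constants independent of $N$. We set $n=\lceil\log^2N\rceil$. Gaussian tail bounds show that whp
\begin{equation}\label{typ}
\max|\log M_{abc}|\le C\log N,\qquad \max|\log O_a|\le(\log N)^{2/3}.
\end{equation}
Every $\xi$ used below has $|\log\xi|\le C\log N$.

\section{Free energy and entropy}

Let $\TT$ be a plane binary tree with $|\TT|$ internal vertices. Place independent Gaussians of mean $\lambda$ and variance $1$ on these vertices. Call $\TT$ \emph{positive} if, for every internal vertex $v$, the sum over $v$ and its descendants is positive. Let $p_\lambda(\TT)$ be the probability of this event, equal to $1$ for a single leaf. Define
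\begin{equation}\label{Lambda}
\Psi(y,\lambda)=\sum_\TT y^{|\TT|}p_\lambda(\TT),\qquad
\frac1\Lambda=\sup\big\{ye^{-\lambda^2/2}:\ y>0,\ \lambda\in\mathbb R,\ 2y\Psi(y,\lambda)\le1\big\}.
\end{equation}
Decomposing at the root shows that $\Psi(ze^{\lambda^2/2},\lambda)=\int e^{\lambda s}\varphi(ds)$, where $\varphi$ is the smallest measure that solves
\begin{equation}\label{phi}
\varphi=\delta_0+z\,1_{s>0}\,(G*\varphi*\varphi)
\end{equation}
and $G$ is the standard Gaussian density. Without the positivity constraint, $\Psi$ would be the Catalan series $\Cat(y)=(1-\sqrt{1-4y})/2y$, and $\Lambda$ would be $4$. Appendix A proves that
\begin{equation}\label{bounds}
20/9\le\Lambda\le1+\sqrt5 .
\end{equation}

\begin{theorem}\label{main}
Let $\gamma=\sqrt{8x}$. Then
\begin{align}
F&=\frac{\log N}{4x}+\log\big(4\,\E O\big)+o(1) &&\text{if } x>1/8,\label{RS}\\
F&=\Big(\frac4\gamma-2\Big)\log N+\frac1\gamma\log\big(\Lambda\,\E O^\gamma\big)+o(1) &&\text{if } x<1/8.\label{frozen}
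\end{align}
\end{theorem}

It is natural to compare this with the one-step formula
\[
\min_{0<\mu\le1}\ \mu^{-1}\log\big(4N^2\,\E M^\mu\,\E O^\mu\big),
\]
obtained by grouping replicas into blocks of $\mu$ identical derivations and treating all rule occurrences as independent. Its analogue is exact for directed polymers on trees \cite{DS}. Here it gives \eqref{RS} for $x>1/8$, but for $x<1/8$ it gives \eqref{frozen} with $4$ in place of $\Lambda$. It is therefore too large by $\gamma^{-1}\log(4/\Lambda)>0.21/\gamma$ throughout the frozen phase.

\begin{corollary}\label{ent}
Let $H_\ell$ be the Shannon entropy of the Gibbs measure on derivations (shape and hidden symbols) with $\ell$ leaves. If $x<1/8$, then $\limsup_\ell H_\ell/\ell=o(1)$.
\end{corollary}

The semi-annealed theory predicts a frozen-phase entropy of order one when $\ell/N$ is held fixed \cite{GDG}. Corollary \ref{ent} shows that none remains when $\ell\to\infty$ first.

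\begin{corollary}\label{corpus}
Fix $\alpha\in(0,1)$. If $x>1/8$, then
\[
f(\alpha)=(1-\alpha)F+\inf_{0<y\le1/4}\Big[\alpha\log\big(O_1+(\Cat(y)-1)\E O\big)-(1-\alpha)\log4y\Big]+o(1).
\]
If $x<1/8$, then $f(\alpha)=(1-\alpha)F+\alpha\log O_1+o(1)$. In that case, for each $\chi>0$, whp the Gibbs probability that more than $\chi m$ sentences have two or more words vanishes as $\ell\to\infty$.
\end{corollary}

For constant $O$, the first formula reads
\[
f(\alpha)=(1-\alpha)\frac{\log N}{4x}+\log O+(2-\alpha)\log(2-\alpha)-(1-\alpha)\log(1-\alpha)+o(1).
\]
Up to a term independent of the grammar, this is the replica-symmetric result of \cite{DG2}. For random $O$ the corpus free energy retains a dependence on $O_1$ and does not self-average.

\section{Diagrammatic bounds}

We first show that $F$ is determined by derivations of moderate size.

\begin{lemma}\label{finite}
Fix $\eta>0$, assume \eqref{typ}, and let $N$ be large.
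\begin{itemize}
\item[(i)] If a derivation with at least $n$ leaves has $w\ge1/N$, then $F\ge-\log\xi-\eta$.
\item[(ii)] If $\max_au_a^{(n)}(\xi)\le N^C$, then $u_a(e^{-2\eta}\xi)\le e^\eta u_a^{(n)}(\xi)$ for all $a$. In particular $F\le-\log\xi+2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the supremum in \eqref{F}, because $n\gg\log N$.

For (ii), work upwards from the leaves. Mark a vertex when its subtree has more than $n/2$ leaves, counting each marked vertex below it as one leaf. The marks split the derivation into pieces. A piece rooted at a mark has $j\in(n/2,n]$ leaves, and an unmarked top piece has at most $n/2$.

We claim that, at $e^{-2\eta}\xi$, the derivations from $a$ with a marked root weigh at most $(e^\eta-1)O_a$ in total. Use induction on the largest size allowed. Each leaf of the top piece is a true leaf or a smaller marked derivation, so it contributes at most $e^\eta$ times its $O$. The total is then at most
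\[
\sum_{n/2<j\le n}e^{\eta j}(e^{-2\eta}\xi)^{j-1}Z_a(j)\le e^{2\eta-\eta n/2}N^C\le(e^\eta-1)O_a ,
\]
which proves the claim. The same sum over $1\le j\le n/2$ now bounds $u_a(e^{-2\eta}\xi)$, and it is at most $e^\eta u_a^{(n)}(\xi)$.
\end{proof}

Repeated rules obstruct the average over grammars, and we remove them as follows. Traverse a derivation depth first, from left to right. When a vertex carries a symbol already met, declare it a \emph{cut} and do not descend below it. The part traversed is the \emph{skeleton}. Let $\RR_a$ be the set of skeletons of derivations from $a$ with at most $n$ leaves.

Fix $K>0$. Define $w(r)$ for a skeleton $r$ as for a derivation, except that each cut has weight $K$, and put $R_a=\sum_{r\in\RR_a}w(r)$. A \emph{pruning} of $r$ turns some internal vertices into leaves and deletes what lies below them, but never deletes a cut. Let $w_*(r)$ be the largest weight of a pruning, $r$ itself included.

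The vertices of $r$ other than cuts carry distinct symbols. Their weights $W$ and $O$ are therefore independent, and the law of $(w,w_*)$ depends only on the \emph{shape} of $r$, meaning the tree with its cuts indicated. A shape with $j$ rules and $k$ cuts belongs to at most
\begin{equation}\label{count}
N^{2j-k}(2j+1)^k\le N^{2j}(2n/N)^k
\end{equation}
skeletons in $\RR_a$, because each cut copies an earlier symbol.

\begin{lemma}\label{skel}
(i) If $\max_au_a^{(n)}>K$, then for some $a$
\begin{equation}\label{key}
\sum_{r\in\RR_a}\frac{w(r)}{\max(K,w_*(r))}\ge1,
\end{equation}
and in particular $R_a\ge K$.

(ii) If $\max_au_a^{(n)}\le K$, then $u_a^{(n)}\le R_a$ for every $a$. If also $u_a^{(n)}-O_a>\chi>0$, then \eqref{key} holds with $\chi$ in place of $K$ in the denominator, and with skeletons and prunings restricted to those having at least one rule.
\end{lemma}

\begin{proof}
For (i), take the least $\ell\le n$ such that $u:=u_a^{(\ell)}>K$ for some $a$. Consider the ways to fill the $k$ cuts of $r$ with derivations so that the result has at most $\ell$ leaves. Each inserted derivation has fewer than $\ell$ leaves, so the fillings have total weight $\vartheta_rK^k$ with $\vartheta_r\le1$. Hence $u=\sum_r\vartheta_rw(r)$.

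The same fillings, inserted in the best pruning of $r$, give distinct derivations with at most $\ell$ leaves. Hence $u\ge\vartheta_rw_*(r)$ for every $r$, and
\[
1=\sum_r\frac{\vartheta_rw(r)}u\le\sum_r\frac{\vartheta_rw(r)}{\max(K,\vartheta_rw_*(r))}\le\sum_r\frac{w(r)}{\max(K,w_*(r))}.
\]
For (ii), repeat the argument with $\ell=n$, omitting the one-leaf derivation for the last statement.
\end{proof}

\section{Disordered phase}\label{hot}

Let $x>1/8$ and, in this section, $\omega=\E O$. Given $y>0$, choose $\xi$ so that $N^2\E W=y/\omega$. Then
\[
-\log\xi=\frac{\log N}{4x}+\log\frac\omega y ,
\]
so \eqref{RS} says that the critical value of $y$ is $1/4$. Since $1/(4x)<2$, there are $\theta,\delta\in(0,1]$ such that, for large $N$,
\begin{equation}\label{slack}
\frac{\E W^{1+\theta}}{\E W}=(y/\omega)^\theta N^{-\theta[2-(1+\theta)/(4x)]}\le N^{-\delta}.
\end{equation}
We condition on the $O_a$ throughout this section. We may assume that they satisfy \eqref{typ} and that $\omega_N=N^{-1}\sum_aO_a\to\omega$.

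\subsection{Lower bound}

Independent variables $X_i\ge0$ satisfy $\PP(\sum X_i\le\sum\E X_i-s)\le\exp(-s^2/(2\sum\E X_i^2))$ \cite{Mau}. Apply this to the variables
\[
W_{abc}\,1\{W_{abc}\le N^{-\delta/2}\}\,O_b^iO_c^{i'},\qquad i,i'\in\{0,1\},
\]
summed over $b,c$. By \eqref{slack} the truncation removes a fraction $o(1)$ of the mean, and the second moments sum to at most $N^{-\delta/2+o(1)}$. A union bound shows that, for fixed $y'<y$, whp
\[
\sum_{b,c}W_{abc}(O_b+s)(O_c+s)\ge\frac{y'}\omega(\omega+s)^2\qquad\text{for all $a$ and all } s\ge0 .
\]
If $u$ is finite, put $s=\min_a(u_a-O_a)$. Then \eqref{u} gives $s\ge(y'/\omega)(\omega+s)^2$. This is impossible for $y'>1/4$, which proves the lower bound in \eqref{RS}. For $y<1/4$ it gives, whp,
\begin{equation}\label{ulow}
u_1\ge O_1+\omega(\Cat(y')-1).
\end{equation}

\subsection{Upper bound}

Let $y<1/4$, $K=N^{1-\delta/3}$ and $\varepsilon=2nK/N$, so that $\varepsilon\to0$. Write $\bar w(r)=\E w(r)$. For a shape with $j\ge1$ rules and $k$ cuts, the sum of $\bar w$ over its skeletons is at most $(y/\omega)^j\omega_N^{j+1-k}\varepsilon^k$. The sum over shapes is a Catalan series in $(y/\omega)(\omega_N+\varepsilon)$, strictly inside its disc of convergence. Therefore
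\begin{equation}\label{mean}
\E R_a\le O_a+\omega(\Cat(y)-1)+o(1),
\end{equation}
and skeletons with $k\ge2$ contribute at most $C\varepsilon^2$ to $\E R_a$.

Let $\E_r$ denote the expectation in which each rule of $r$ has its law biased by $W/\E W$. Then
\begin{equation}\label{bias}
\PP(R_a\ge K)\le\frac1K\sum_{r\in\RR_a}\bar w(r)\,\E_r\min(1,R_a/K).
\end{equation}
Given the weights of the rules of $r$, the conditional mean of $R_a$ is at most
\[
\E R_a+\sum_{I}D_I\prod_{\rho\in I}W_\rho,\qquad D_I=(\E W)^{-|I|}\sum_{r'\supset I}\bar w(r'),
\]
where $I$ runs over nonempty sets of rules of $r$, and $r'\in\RR_a$.

To bound $D_I$, let $J$ be the set of symbols other than $a$ on the right-hand sides of the rules in $I$. If $r$ has $k$ cuts, then at least $2|I|-k$ of these children are not cuts, so $2|I|-k\le|J|\le2|I|$. In any $r'\supset I$, each symbol of $J$ sits on exactly one vertex that is not a cut, and this vertex is not the root. It can be chosen in at most $2n$ ways, and its symbol is no longer summed over. Using \eqref{typ} when it is a leaf, we obtain $\sum_{r'\supset I}\bar w(r')\le CN^{(-1+o(1))|J|}$. Hence
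\[
D_I\le N^{k+o(1)|I|},
\]
uniformly in $r$ and $I$.

Now use Jensen's inequality and $\min(1,s)\le s^\theta$. By \eqref{slack}, $\E_rW_\rho^\theta\le N^{-\delta}$, and there are at most $n^i$ sets $I$ of size $i$. For $k\le1$ this gives
\[
\E_r\min(1,R_a/K)\le\frac{\E R_a}K+\Big(\frac NK\Big)^\theta\sum_{i\ge1}N^{(-\delta+o(1))i}\le N^{-2\delta/3+o(1)} .
\]
For $k\ge2$ we bound the minimum by $1$. Then \eqref{bias} gives
\[
\PP(R_a\ge K)\le K^{-1}\big(N^{-2\delta/3+o(1)}+C\varepsilon^2\big)\le N^{-1-\delta/3+o(1)} .
\]
By a union bound and Lemma \ref{skel}, whp $\max_au_a^{(n)}\le K$. Lemma \ref{finite}(ii) and $y\uparrow1/4$ complete the proof of \eqref{RS}.

\section{Frozen phase}\label{cold}

Let $x<1/8$, so that $\gamma<1$, and now put $\omega=\E O^\gamma$. Given $z>0$, define $t>0$ and $\xi$ by
\[
\omega N^2e^{-t^2/2}=z,\qquad W_{abc}=e^{\sigma(g_{abc}-t)} .
\]
Since $\sigma\gamma=2\sqrt{\log N}$, we have $t/\sigma\to\gamma$ and
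\[
-\log\xi=\sigma t-2\log N=\Big(\frac4\gamma-2\Big)\log N+\frac1\gamma\log\frac\omega z+o(1).
\]
Thus \eqref{frozen} says that the critical value of $z$ is $1/\Lambda$.

For fixed real $\lambda$ put $\mu=(t+\lambda)/\sigma$, so that $\mu\to\gamma$ and $N^2\E W^\mu=ze^{\lambda^2/2}/\omega$. When the law of $W$ is biased by $W^\mu$, the variable $g-t$ is Gaussian with mean $\lambda$ and variance $1$. In particular $\log W$ then has density at most $1/\sigma$. Since $\int e^{-\mu s}\min(e^s,1)\,ds=1/\mu+1/(1-\mu)$, it follows that
\begin{equation}\label{gain}
\E\min(Ws,1)\le\frac C\sigma\,s^\mu\,\E W^\mu\qquad\text{for all } s>0 .
\end{equation}

\subsection{Independent trees}

Let $z<1/\Lambda$. By \eqref{Lambda} there are $y$ and $\lambda_0$ with $2y\Psi(y,\lambda_0)\le1$ and $ze^{\lambda_0^2/2}<y$. Choose $\lambda_1<\lambda_2<\lambda_0$ close to $\lambda_0$, and then $\eta>0$ small, so that both $\lambda=\lambda_1$ and $\lambda=\lambda_2$ satisfy
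\begin{equation}\label{choice}
(1+\eta)^3ze^{\lambda^2/2}\le y,\qquad\lambda/\sqrt{1+\eta}\le\lambda_0 .
\end{equation}
Let $\mu_1<\mu_2$ be the corresponding exponents. Put independent copies of $W$ on the internal vertices of a tree $\TT$, and independent copies of $O$ on all its vertices. For $\mu\in\{\mu_1,\mu_2\}$ define
\[
\NN=(1+\eta)N^2,\qquad\kappa=\NN\,\E W^\mu,\qquad A=\sum_\TT\NN^{|\TT|}\,\E\big[w\,w_*^{\mu-1}\big].
\]
Note that $\kappa=(1+\eta)ze^{\lambda^2/2}/\omega$ does not depend on $N$.

\begin{lemma}\label{A}
For large $N$, $A\le(1+\eta)\omega\Psi(y,\lambda_0)$. Consequently $2\kappa A\le1/(1+\eta)$.
\end{lemma}

\begin{proof}
Let $A_d$ be the part of $A$ from trees of height at most $d$. We use induction on $d$, starting from $A_0=\E O^\mu\to\omega$.

If $v$ has children $v'$ and $v''$, then $w_*(\TT_v)=\max\big(O_v,\,W_vw_*(\TT_{v'})w_*(\TT_{v''})\big)$, where $\TT_v$ is the subtree at $v$. Descend from the root, stopping at leaves and wherever $O_v$ attains this maximum. This produces a pruning $\pi$ with $w(\pi)=w_*(\TT)$, and
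\begin{equation}\label{pos}
w(\pi_v)>O_v\qquad\text{at every internal vertex $v$ of $\pi$.}
\end{equation}
Summing first over the parts deleted below the leaves of $\pi$, we get
\begin{equation}\label{Ad}
A_{d+1}\le\sum_\pi\NN^{|\pi|}\,\E\Big[w(\pi)^\mu\,1_{\eqref{pos}}\prod_{v\text{ leaf}}\big(1+Y(O_v)\big)\Big].
\end{equation}
Here, with $\TT'$ and $\TT''$ ranging over trees of height at most $d$,
\[
Y(s)=\sum_{\TT',\TT''}\NN^{1+|\TT'|+|\TT''|}\,\E\Big[\frac{Ww'w''}s\,;\ Ww_*'w_*''\le s\Big].
\]
The quantity in this expectation is at most $(w'w''/w_*'w_*'')\min(Ww_*'w_*''/s,1)$. Hence \eqref{gain} gives $Y(s)\le C\sigma^{-1}\kappa A_d^2s^{-\mu}$.

Now condition on the $O_v$ in \eqref{Ad}, and bias each $W_v$ by $W_v^\mu$. Put $o_v=\sigma^{-1}\log O_v$ and $\Delta_v=o_{v'}+o_{v''}-o_v$. The $\Delta_v$ telescope, so \eqref{pos} says exactly that $\pi$ is positive for the variables $g_v-t+\Delta_v$. These are independent Gaussians with mean $\lambda+\Delta_v$ and variance $1$.

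Because $(s-\Delta)^2\ge s^2/(1+\eta)-\Delta^2/\eta$, each of their densities is at most $\sqrt{1+\eta}\,e^{\Delta_v^2/2\eta}$ times the Gaussian density with mean $\lambda$ and variance $1+\eta$. Positivity is invariant under rescaling, and $p_\lambda$ increases with $\lambda$. By \eqref{choice}, the biased probability of \eqref{pos} is therefore at most
\[
(1+\eta)^{|\pi|/2}\,p_{\lambda_0}(\pi)\prod_{v\in\pi}e^{3o_v^2/\eta}.
\]
We used that each $o_v$ appears in at most two of the $\Delta$'s.

The average over the $O_v$ now factorizes. By dominated convergence, $\E e^{3o^2/\eta}\to1$ and $\E[O^\mu e^{3o^2/\eta}]\to\omega$. So for large $N$, uniformly in $d$ by the induction hypothesis, each internal vertex contributes at most $(1+\eta)\kappa$ and each leaf at most $(1+\eta)\omega$. Since $(1+\eta)^2\kappa\omega\le y$, we obtain $A_{d+1}\le(1+\eta)\omega\Psi(y,\lambda_0)$. The second statement follows from \eqref{choice}.
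\end{proof}

\subsection{Upper bound}

Choose $K$ so that $K^{\mu_2}=N\log N$. We bound the expectation of the sum in \eqref{key}, summed over $a$.

For skeletons without cuts, use $\max(K,w_*)\ge K^{\mu_2}w_*^{1-\mu_2}$. By \eqref{count} and Lemma \ref{A}, they contribute at most $CN/K^{\mu_2}=C/\log N$.

For skeletons with cuts, use $\mu=\mu_1$. Since $1-\mu_1/\mu_2$ is of order $(\log N)^{-1/2}$,
\[
\varepsilon:=2nK^{\mu}/N\to0 .
\]
Let $A'$ be the sum of $\NN^j(2n/N)^k\,\E[w\,w_*^{\mu-1}]$ over all shapes with $j$ rules and $k\ge1$ cuts, including a lone cut. The root of such a shape cannot be pruned, so $w_*=Ww_*'w_*''$ whenever $j\ge1$. The partial sums by height thus obey
\[
A'_{d+1}\le\varepsilon+2\kappa AA'_d+\kappa A_d'^{\,2},\qquad A'_0=\varepsilon .
\]
By Lemma \ref{A} and induction, $A'\le C\varepsilon$.

For these skeletons $w/w_*$ does not depend on the weight of the root rule. Applying \eqref{gain} to that weight gives
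\[
\E\frac w{\max(K,w_*)}=\E\Big[\frac w{w_*}\min\Big(\frac{w_*}K,1\Big)\Big]\le\frac C{\sigma K^\mu}\,\E\big[w\,w_*^{\mu-1}\big].
\]
Also $2j+1\le C(1+\eta)^j$, so the left side of \eqref{count} is at most $(C/n)\,\NN^j(2n/N)^k$ when $k\ge1$. The skeletons with cuts therefore contribute at most
\[
N\cdot\frac Cn\cdot\frac{A'}{\sigma K^\mu}\le\frac C\sigma .
\]
By Lemma \ref{skel} and Markov's inequality, whp $\max_au_a^{(n)}\le K\le N^C$. Lemma \ref{finite}(ii) and $z\uparrow1/\Lambda$ give the upper bound in \eqref{frozen}.

\subsection{Lower bound}

Let $z>1/\Lambda$. We construct a derivation to which Lemma \ref{finite}(i) applies. It consists of a long spine with short side branches.

\paragraph{Truncation.} For an integer $B\ge1$, let $G_B$ be $G$ restricted to $[-B,B]$, and set
\[
\varphi_0=\delta_0,\qquad\varphi_{d+1}=\delta_0+z\,1_{s>0}\,(G_B*\varphi_d*\varphi_d),\qquad\nu=2z\,G_B*\varphi_B .
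\]
As $B\to\infty$, $\int e^{\lambda s}\nu(ds)$ increases to $2y\Psi(y,\lambda)$ with $y=ze^{\lambda^2/2}$. By \eqref{Lambda} this limit exceeds $1$ for every $\lambda$. The sets $\{\lambda:\int e^{\lambda s}\nu(ds)\le1\}$ are compact and decrease with $B$, so one of them is empty. Fix that $B$. Then $\min_\lambda\int e^{\lambda s}\nu(ds)>1$.

Call a rule \emph{active} if $|g-t|\le B$. The values $s=g-t$ of the active rules with a given head have intensity
\begin{equation}\label{int}
N^2G(s+t)1_{|s|\le B}=(z/\omega)\,e^{-ts}G_B(s).
\end{equation}
We first work in an idealized grammar, in which each active rule leads to two new symbols with their own independent weights.

\paragraph{Side branches.} Let $e^{\sigma U_d}$ be the largest weight of a derivation from a given symbol that has height at most $d$ and uses only active rules. Put $\psi_d(ds)=\omega^{-1}e^{ts}\,\PP(U_d\in ds)$. We claim that $\psi_d\to\varphi_d$ weakly, as finite measures, for each $d$.

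For $d=0$ this holds because $U_0=o:=\sigma^{-1}\log O$ and $t/\sigma\to\gamma$. Next, $U_{d+1}$ is the maximum of $o$ and the points $g-t+U_d'+U_d''$ given by the active rules. By \eqref{int} these points have intensity $\omega ze^{-ts}(G_B*\psi_d*\psi_d)(s)$. The convolution is bounded, so some point exceeds $s$ with probability at most $Ce^{-ts}/t$. This bound vanishes for fixed $s>0$, and also at $s=o$ for fixed $O$.

By dominated convergence, the event $U_{d+1}=o$ contributes $\delta_0$ to the limit of $\psi_{d+1}$. The rest of $\psi_{d+1}$ has density
\[
z\,(G_B*\psi_d*\psi_d)(s)\ \PP(o<s)\ \PP(\text{no other point exceeds }s).
\]
The convolution converges in $L^1$, and the product of the two probabilities tends to $1_{s>0}$ for $s\ne0$. This proves the claim.

\paragraph{Blocks.} A \emph{step} from a symbol chooses an active rule, and one of its two children to continue the spine. In a \emph{full} step the other child receives its best derivation of height at most $B$. In a \emph{plain} step it becomes a leaf. The \emph{score} of the step is $g-t+U_B$ or $g-t+U_0$, respectively, so the step multiplies $w$ by $e^{\sigma\cdot\text{score}}$.

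By \eqref{int}, full scores have intensity $e^{-ts}\nu_N(ds)$, where $\nu_N=2zG_B*\psi_B\to\nu$ in $L^1$. Plain scores have intensity $e^{-ts}\,2z(G_B*\psi_0)(s)$, which is at least $c_1e^{-ts}$ on $[-\frac12,\frac12]$ for a constant $c_1>0$.

Restrict $\nu_N$ to a compact interval containing the support of $\nu$. For large $N$ its Laplace transform has a minimum larger than a constant $q>1$, attained at a bounded value of $\lambda$. The law tilted by this $\lambda$ is centred and has bounded support. Chebyshev's inequality gives a constant $C_1$ with
\[
\nu_N^{*h}\big([-C_1\sqrt h,C_1\sqrt h]\big)\ge\tfrac12\,q^he^{-C\sqrt h}.
\]
Take $h=\lfloor(\log N)^{1/4}\rfloor$ and $h'=\lceil4C_1\sqrt h\rceil$, which is at least $B$ for large $N$. A \emph{block} is a path of $h$ full steps followed by $h'$ plain steps, with total score at least $0$. Let $X$ be the number of blocks from a given symbol.

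Suppose the full steps have total score $S$ with $|S|\le C_1\sqrt h$. If every plain score lies in $[-S/h',\,-S/h'+1/(th')]$, the total lies in $[0,1/t]$. The steps of one path involve independent weights, so
\[
\E X\ge e^{-1}\cdot\tfrac12\,q^he^{-C\sqrt h}\,\Big(\frac{c_1}{th'}\Big)^{h'}\to\infty .
\]
To find all blocks from a symbol, we explore the active rules to depth $h+h'$. The mean number of active rules per symbol is at most $Ce^{tB}$. The number of symbols explored, and hence also $X$, has second moment at most $e^{Ct(h+h')}=N^{o(1)}$.

Distinct blocks end at distinct symbols. Since $h'\ge B$, the rules headed by these endpoints have not been examined. The blocks starting from an endpoint do not involve its own $O$. They are therefore independent of the past, and independent for different endpoints.

\paragraph{Concatenation.} Start from $P=\lfloor N^{1/4}\rfloor$ symbols. By Chebyshev's inequality they produce at least $P$ blocks, except with probability $N^{-1/4+o(1)}$. Keep $P$ endpoints and repeat, $n$ times in all. Whp this yields a spine of $n$ blocks, and by Markov's inequality fewer than $N^{1/3}$ symbols are explored.

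In the true grammar, the right-hand sides of the active rules with an unexamined head form a uniformly random set of pairs, given their number. The true exploration can thus be coupled with the idealized one until some symbol is drawn twice. Within $N^{1/3}$ draws this has probability $O(N^{-1/3})$.

Ending the spine with a leaf gives a derivation with at least $n$ leaves and $w\ge\min_aO_a\ge1/N$. Lemma \ref{finite}(i) and $z\downarrow1/\Lambda$ give the lower bound in \eqref{frozen}. Theorem \ref{main} is proved.

\section{Entropy and large corpora}

\begin{proof}[Proof of Corollary \ref{ent}]
Fix $\beta\in(\gamma,1)$, and raise every $M_{abc}$ and $O_a$ to the power $\beta$. Apart from a constant rescaling of $M$, this gives a model of the same kind with $\gamma/\beta<1$ in place of $\gamma$ and $O^\beta$ in place of $O$. By \eqref{frozen}, its free energy is $F_\beta=\beta F+o(1)$. Shannon entropy is at most the R\'enyi entropy of order $\beta<1$, so
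\[
\limsup_\ell H_\ell/\ell\le\frac{F_\beta-\beta F}{1-\beta}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpus}]
Let $x>1/8$ and $y<1/4$, with the notation of Section \ref{hot}. Lemmas \ref{finite}(ii) and \ref{skel}(ii) show that whp $u_1(\xi)\le e^\eta R_1(e^{2\eta}\xi)$, for any small $\eta$. By \eqref{mean}, the conditional mean of this upper bound is arbitrarily close to the lower bound \eqref{ulow}. Hence $u_1=O_1+\omega(\Cat(y)-1)+o(1)$. Since $u_1$ increases with $\xi$, the infimum in \eqref{f} can be approximated on a finite grid of values $y<1/4$. This gives the first formula.

Let $x<1/8$ and $z<1/\Lambda$, with the notation of Section \ref{cold}. Apply Lemma \ref{skel}(ii), and use \eqref{gain} on the root rule with $\mu=\mu_1$. For fixed $\chi>0$ this gives
\[
\PP\big(u_1^{(n)}-O_1>\chi\big)\le C\sigma^{-1}\chi^{-\mu}\kappa(A+A')^2+o(1)\to0 .
\]
Together with Lemma \ref{finite}(ii) and \eqref{frozen}, this shows that for each $\eta\in(0,1)$ there is a $\xi$ such that whp
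\[
e^{-F-\eta}\le\xi\le e^{-F},\qquad u_1(\xi)\le(1+\eta)O_1 .
\]
Since $u_1\ge O_1$ always, \eqref{f} gives $0\le f(\alpha)-(1-\alpha)F-\alpha\log O_1\le\eta$.

Finally, the corpora in which more than $\chi m$ sentences have two or more words weigh at most $\xi^{m-\ell}O_1^m(2\eta^\chi)^m$. For small $\eta$ this is exponentially smaller than $\mathbb Z(m,\ell)$.
\end{proof}

\section{Conclusion}

We obtained the free energy per word of the RLM with vanishing error for every fixed $x\neq1/8$. Above the threshold, the replica-symmetric calculation of \cite{DG2} is justified without the downwards approximation. Below it, a finite part of the tree-shape entropy cannot be converted into weight, because branches that do not outweigh a single word are pruned. The resulting constant $\Lambda$ depends on neither temperature.

Several questions remain open. We have not found $\Lambda$ in closed form. The order-one terms of \eqref{RS} and \eqref{frozen} differ at $x=1/8$, and we have not treated the window that joins them. We expect it to be governed by a parking transition, but we have no proof. Our results hold for typical weighted grammars and infinitely long texts. They do not cover the disorder-averaged order parameter $Q_2$ of \cite{DG2}, grammars with normalized weights, or texts of length comparable to $N$.

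\appendix
\section{Bounds on $\Lambda$}

For the upper bound take $\lambda=0$ and $y=(\sqrt5-1)/4$, so that $4y^2+2y=1$. Call a tree a \emph{comb} if no vertex has two internal children. There are $2^{j-1}$ combs with $j\ge1$ internal vertices. A comb is positive when a symmetric random walk with continuous steps stays positive for $j$ steps. By Sparre Andersen's theorem \cite{Fel}, this has probability $\binom{2j}j4^{-j}$. These combs therefore contribute
\[
\tfrac12\big[(1-2y)^{-1/2}-1\big]=y
\]
to $\Psi(y,0)$.

Let $e_d$ be the contribution of the non-combs of height at most $d$. Below the root of a non-comb there are either two subtrees that are not leaves, or a leaf and a non-comb. Dropping the constraint at the root gives
\[
e_{d+1}\le y\big[(y+e_d)^2+2e_d\big].
\]
If $e_d\le y$, the right side is at most $y(4y^2+2y)=y$. By induction from $e_0=0$, we get $\Psi(y,0)\le1+2y=1/(2y)$. Hence $\Lambda\le1/y=1+\sqrt5$.

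For the lower bound, suppose that $ye^{-\lambda^2/2}\ge0.45$. If $|\lambda|\ge\frac12$, then $2y\Psi\ge2y\ge0.9\,e^{1/8}>1$. If $|\lambda|<\frac12$, the tree with one internal vertex has $p_\lambda>0.3$, so $2y\Psi\ge0.9\,(1+0.45\cdot0.3)>1$. No such pair $(y,\lambda)$ is admissible in \eqref{Lambda}, and so $\Lambda\ge20/9$.

\end{document}
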